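\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
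\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[Tangent lines on symmetric affine cubic surfaces]{Tangent lines and integral points on symmetric affine cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification} 14G12 (primary), 11D25, 14F22 (secondary).}

\begin{abstract}
We give a short proof of Uppal's theorem that, for a monic cubic $f\in\Z[u]$, the equation $f(u_1)+f(u_2)+f(u_3)=n$ has an integral Brauer--Manin obstruction for at most finitely many $n$. The proof needs no computer, includes the case of three cubes, and bounds the exceptional $n$ explicitly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
It is expected that every integer $n\not\equiv\pm4\pmod 9$ is a sum of three integer cubes \cite{HB92}. For such $n$ the equation is soluble over $\R$ and over every $\Z_p$. In general, an equation with this property may still have its integer solutions ruled out by a reciprocity law, and the integral Brauer--Manin obstruction of Colliot-Th\'el\`ene and Xu \cite{CTX09} is the framework for such arguments. Colliot-Th\'el\`ene and Wittenberg \cite[Thm 4.1(a)]{CTW12} proved that this obstruction never occurs for sums of three cubes. Uppal \cite[Thm 1.1]{U24} then considered the surfaces
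\[
\cU_n:\ f(u_1)+f(u_2)+f(u_3)=n\ \subset\A^3_{\Z}
\]
for an arbitrary monic cubic $f\in\Z[u]$, and proved that it occurs for at most finitely many $n$. We give a simpler proof of Uppal's theorem, in the following explicit form.

\begin{theorem}\label{main}
Let $f(u)=u^3+a_2u^2+a_1u+a_0\in\Z[u]$ and $n\in\Z$. Put
\[
a=9a_1-3a_2^2,\qquad m=27n-3(2a_2^3-9a_1a_2+27a_0).
\]
If $|m|>|a|^3$, then $\cU_n$ has no integral Brauer--Manin obstruction. In particular, for fixed $f$ this conclusion holds for all but finitely many $n$.
\end{theorem}

For $a\neq0$, the proof in \cite{U24} shows that all Brauer classes are constant for large $|n|$. It finds the field of definition of the $27$ lines, tabulates by computer the cohomology of the possible Galois actions, and removes the unwanted actions with the help of Siegel's theorem. For $a=0$ it quotes \cite{CTW12}, where a generator of the Brauer group is constructed and evaluated at the bad primes. Both cases rely on Cremona's tables of elliptic curves, through \cite[Lemme 3.2]{CTW12}.

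We use none of these inputs, and we never determine the Brauer group. The main observation is that every $P\in\cU_n(\Z_p)$ has a tangent line whose third intersection $Q$ with the surface is \emph{again integral}. Suitably normalised Brauer classes satisfy $\alpha(Q)=-2\alpha(P)$, so it is enough to find points $P$ with $2\alpha(P)=0$. When $a\ne0$ every point has this property, as one sees from six obvious lines and one discriminant. When $a=0$, Ryley's identity of 1825 provides such points, apart from an easy case at $p=3$.

Several ingredients come from earlier work. The six lines, the pencil of conics and the discriminant condition in Section \ref{compact} appear in \cite[\S\S5--6]{U24}. The residue argument of Proposition \ref{affine} is that of \cite[Prop.~3.1]{CTW12}, as adapted in \cite[\S7]{U24}; we only replace the tables by two point counts. For rational points on projective cubic surfaces, the fact that classes of order $2$ do not obstruct is due to Swinnerton-Dyer \cite[Cor.~1]{SD93}; see also \cite[Lemma 3.4]{CTP00}. We have not seen the integral statement about tangent lines, or this use of Ryley's identity, elsewhere.

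Section \ref{prelim} lists the general facts that we assume. Section \ref{compact} bounds the Brauer group of the projective surface, and Section \ref{aff} shows that the affine surface has no further classes. The $p$-adic points are constructed in Section \ref{local}, and Theorem \ref{main} is deduced in Section \ref{proof}.

\section{Preliminaries}\label{prelim}
\begin{notation}
We keep $f,n,a,m$ as in Theorem \ref{main} and assume throughout that $|m|>|a|^3$. Then $m\neq0$ and $m^2\ge(|a|^3+1)^2\geq 4|a|^3$, so
\begin{equation}\label{ineq}
3m^2>4|a|^3.
\end{equation}
Write $\cU=\cU_n$ and $U=\cU\times_\Z\Q$. The substitution $x_i/x_0=3u_i+a_2$ identifies $U$ with the open set $x_0\neq0$ of
\[
X:\ x_1^3+x_2^3+x_3^3+a(x_1+x_2+x_3)x_0^2=mx_0^3\ \subset\PP^3_\Q .
\]
Integrality always refers to the original coordinates $u_i$. The complement $D=X\setminus U$ is the Fermat cubic curve, and it contains $O=[0:1:-1:0]$. We write $\Br$ for $\HH^2(-,\mathbb G_m)$, all cohomology of schemes being \'etale, and we set
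\[
B=\{\alpha\in\Br X:\alpha(O)=0\},\qquad\text{so that}\qquad \Br X=\Br\Q\oplus B.
\]
\end{notation}

\subsection{Integral Brauer--Manin obstruction}
Let $\cU(\A_\Z)=U(\R)\times\prod_p\cU(\Z_p)$, and let $\cU(\A_\Z)^{\Br}$ be the subset of those $(Q_p)_{p\le\infty}$ with
\[
\sum_{p\le\infty}\inv_p\alpha(Q_p)=0\qquad\text{for all }\alpha\in\Br U.
\]
For $\alpha\in\Br\Q$ this condition always holds, by global reciprocity. An \emph{integral Brauer--Manin obstruction} means that $\cU(\A_\Z)^{\Br}$ is empty although $\cU(\A_\Z)$ is not.

\subsection{Standard facts}
Let $Y$ be a smooth projective variety over a field $k$ of characteristic $0$. For (F1)--(F3) see \cite[\S3.7, \S5.6 and Ch.~6]{CTS21}, and for (F4) see \cite[VII.3.1, VII.7.2 and Ex.~5.4]{Sil09}.
\begin{itemize}
\item[(F1)] We have $\Br\A^1_k=\Br k$. If $Y$ is $k$-rational, then $\Br Y=\Br k$.
\item[(F2)] Evaluation at points induces a bilinear pairing $\Br Y\times\CH_0(Y)\to\Br k$.
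\item[(F3)] For a smooth divisor $Z\subset Y$ there is an exact sequence
\[
0\to\Br Y\to\Br(Y\setminus Z)\xrightarrow{\ \partial\ }\HH^1(Z,\Q/\Z).
\]
The residue $\partial$ commutes with extension of $k$ and with restriction to a smooth curve that meets $Z$ transversally.
\item[(F4)] If an elliptic curve $E/\Q$ has good reduction at $p$, then the prime-to-$p$ torsion of $E(\Q)$ injects into $E(\F_p)$. Every curve $\Q$-isogenous to $E$ also has good reduction at $p$, with the same number of $\F_p$-points.
\end{itemize}

\section{Geometry of the projective surface}\label{compact}
In this section we show that $2B=0$ when $a\ne0$.

\subsection{Smoothness and lines}
The surface $X$ is smooth. Indeed, a singular point has $3x_i^2+ax_0^2=0$ for $i=1,2,3$, so we may take $x_0=1$. Then $m=\frac{2a}{3}(x_1+x_2+x_3)$ with $|x_i|^2=|a|/3$, which contradicts \eqref{ineq}.

By \eqref{ineq} the polynomial $x^3+ax-m$ has negative discriminant. Let $r=r_1$ be its real root and $r_2,r_3$ its non-real roots, and put
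\[
K=\Q(r),\qquad L=\Q(r_1,r_2,r_3),\qquad G=\Gal(L/\Q).
\]
Then $K=L\cap\R$ is either $\Q$ or a non-Galois cubic field. In both cases
\begin{equation}\label{nocyclic}
K\text{ contains no non-trivial cyclic extension of }\Q.
\end{equation}
The planes $x_1+x_2=0$ and $x_1+x_3=0$ cut out on $X_L$ the six lines
\[
\ell_j:\ x_1+x_2=x_3-r_jx_0=0,\qquad \ell_j':\ x_1+x_3=x_2-r_jx_0=0\qquad(j=1,2,3).
\]
Each $\ell_j$ passes through $O$, and $\ell_i$ meets $\ell'_j$ if and only if $i=j$.

\subsection{Picard group}
\begin{lemma}\label{lattice}
Let $\Lambda\subset\Pic X_L$ be the subgroup generated by the six lines. Then $\Lambda$ has rank $5$, the quotient $\Pic X_L/\Lambda$ is torsion-free, and $\HH^1(G,\Lambda)=0$.
\end{lemma}
\begin{proof}
Recall that $\Pic X_L\subset\Pic\bar X\cong\Z^7$, where $\bar X=X_{\bar\Q}$. The divisor $\delta=\sum\ell_j-\sum\ell_j'$ is principal, so $\Lambda$ is generated by $\ell_1,\ell_2,\ell_3,\ell_1',\ell_2'$. Their intersection matrix
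\[
\begin{pmatrix}
-1&1&1&1&0\\ 1&-1&1&0&1\\ 1&1&-1&0&0\\ 1&0&0&-1&1\\ 0&1&0&1&-1
\end{pmatrix}
\]
has determinant $3$. Hence $\Lambda$ has rank $5$. The square of the index of $\Lambda$ in its saturation divides $3$, so $\Lambda$ is saturated.

Let $\Pi$ be the permutation module on the six lines. The sequence $0\to\Z\delta\to\Pi\to\Lambda\to0$ is exact and $\HH^1(G,\Pi)=0$, so
\[
\HH^1(G,\Lambda)=\ker\big(\HH^2(G,\Z\delta)\to\HH^2(G,\Pi)\big).
\]
The coefficient of $\ell_1$ gives a retraction $\Pi\to\Z\delta$ that commutes with $\Gal(L/K)$. An element of the kernel is therefore a character in $\HH^2(G,\Z)=\Hom(G,\Q/\Z)$ which vanishes on $\Gal(L/K)$. It is zero by \eqref{nocyclic}.
\end{proof}

\begin{lemma}\label{rank}
If $a\neq0$, then $\rank\Pic X_L\le6$.
\end{lemma}
\begin{proof}
Suppose that the rank is $7$. Then $\Gal(\bar\Q/L)$ acts trivially on $\Pic\bar X$. A line is determined by its class, so all lines of $\bar X$ are defined over $L$.

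Put $s=x_1+x_2$ and $w=x_1-x_2$. The plane $x_3=rx_0+\lambda s$ cuts $\bar X$ in $\ell_1$ and the conic
\[
3w^2+(1+4\lambda^3)s^2+12r\lambda^2sx_0+4\big(a+(3r^2+a)\lambda\big)x_0^2=0.
\]
With $R=3r^2$, this conic is singular exactly when $\lambda$ is a root of
\[
(1+4\lambda^3)\big(a+(R+a)\lambda\big)-3R\lambda^4=(\lambda+1)h(\lambda),
\]
where $h(\lambda)=(R+4a)\lambda^3-R\lambda^2+R\lambda+a$. For such $\lambda$ the plane is spanned by lines of $\bar X$, so $\lambda\in L$. Hence $h$ splits over $L$. Since $R+4a=-(r_2-r_3)^2\neq0$ and $R(R+3a)^2=27m^2$, we have
\[
\disc h=-3(R+4a)\big(R(R+3a)^2+36a^3\big)=9(r_2-r_3)^2(9m^2+12a^3).
\]
Thus $9m^2+12a^3$ is a square in $L$. It is positive by \eqref{ineq}, so it is a square in $L\cap\R=K$, and hence in $\Q$ by \eqref{nocyclic}. Being divisible by $3$, it equals $9e^2$ with $e\in\Z$, and $e^2\neq m^2$ because $a\ne0$. This gives the contradiction
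\[
4|a|^3=3|e^2-m^2|\geq3(2|m|-1)>6|a|^3.\qedhere
\]
\end{proof}

\subsection{Brauer group}
\begin{proposition}\label{two}
If $a\neq0$, then $2B=0$.
\end{proposition}
\begin{proof}
The smooth cubic surface $X_L$ contains the skew lines $\ell_1$ and $\ell_2'$, so it is $L$-rational. By (F1) each $\alpha\in B$ becomes constant over $L$, and the constant is $\alpha(O)=0$. The Hochschild--Serre exact sequence
\[
\HH^2(G,L^*)\to\ker(\Br X\to\Br X_L)\to\HH^1(G,\Pic X_L)
\]
therefore embeds $B$ in $\HH^1(G,\Pic X_L)$. By Lemma \ref{lattice} this group embeds in $\HH^1(G,M)$, where $M=\Pic X_L/\Lambda$. By Lemmas \ref{lattice} and \ref{rank}, $M$ is free of rank at most $1$. So $G$ acts on $M$ through a quotient $G'$ of order at most $2$, and $\HH^1(G,M)=\HH^1(G',M)$ is killed by $2$.
\end{proof}

\section{Geometry of the affine surface}\label{aff}
Here $a$ is arbitrary. Let $O'=[0:1:0:-1]$ and $O''=[0:0:1:-1]$.

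\begin{lemma}[cf.\ {\cite[Lemme 3.2]{CTW12}}]\label{fermat}
A class $\chi\in\HH^1(D,\Q/\Z)$ that vanishes at $O$, $O'$ and $O''$ is zero.
\end{lemma}
\begin{proof}
Let $N$ be the order of $\chi$. Then $\chi$ defines a connected \'etale cover $E\to D$ of degree $N$, in which all points above $O,O',O''$ are rational. Taking $O$ and a point above it as origins makes the cover an isogeny of elliptic curves over $\Q$. The collinear flexes $O,O',O''$ form a subgroup of $D$, so their preimage is a subgroup of $E(\Q)$ of order $3N$.

Now $\#D(\F_5)=6$, because cubing is bijective on $\F_5$. Also $\#D(\F_7)=9$, because the non-zero cubes in $\F_7$ are $\pm1$, which forces exactly one coordinate to vanish. By (F4), the prime-to-$5$ part of $3N$ divides $6$ and the prime-to-$7$ part divides $9$. Hence $N=1$.
\end{proof}

\begin{proposition}\label{affine}
We have $\Br U=\Br X=\Br\Q\oplus B$.
\end{proposition}
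\begin{proof}
Let $\alpha\in\Br U$ have residue $\chi\in\HH^1(D,\Q/\Z)$. The line $\ell_1$ is defined over $K$ and meets $D$ only at $O$, transversally. By (F1), $\alpha$ is constant on $\ell_1\setminus\{O\}\cong\A^1_K$. So by (F3) the character $\chi(O)\in\HH^1(\Q,\Q/\Z)$ vanishes over $K$, and \eqref{nocyclic} gives $\chi(O)=0$. Permuting the coordinates gives $\chi(O')=\chi(O'')=0$ in the same way. Thus $\chi=0$ by Lemma \ref{fermat}, and $\alpha\in\Br X$ by (F3).
\end{proof}

\section{Constructing $p$-adic integral points}\label{local}
Any two lines of $\PP^3$ not contained in $X$ cut out rationally equivalent $0$-cycles on $X$, and the line $x_0=x_1+x_2=0$ cuts out $3O$. So if a line over $\Q_p$ cuts out the cycle $2P+Q$, then (F2) gives
\begin{equation}\label{chord}
2\alpha(P)+\alpha(Q)=0\qquad\text{for all }\alpha\in B.
\end{equation}

\subsection{Tangent lines}
\begin{lemma}\label{tangent}
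For every prime $p$ and every $P\in\cU(\Z_p)$, some line over $\Q_p$ cuts out on $X$ a cycle $2P+Q$ with $Q\in\cU(\Z_p)$.
\end{lemma}
\begin{proof}
Write $P=(u_1,u_2,u_3)$ and $T=\{v\in\Z_p^3:\sum f'(u_i)v_i=0\}$. As $U$ is smooth, $T$ is the kernel of a non-zero linear form. It is therefore a direct summand of rank $2$, and its image $\bar T\subset\F_p^3$ is a plane. For $v\in T$ we have
\[
\sum f(u_i+tv_i)-n=q(v)t^2+c(v)t^3,\qquad q(v)=\sum(3u_i+a_2)v_i^2,\quad c(v)=\sum v_i^3.
\]
It suffices to find $v\in T$ such that $c(v)$ is non-zero and divides $q(v)$, since we may then take $Q=P-\frac{q(v)}{c(v)}v$.

This is clear if $c$ takes a unit value on $T$, so suppose that $c$ vanishes at every point of $\bar T$. For $p\geq5$ this is impossible, because the smooth cubic curve $c=0$ cannot have $p+1$ collinear points. For $p\le3$ we have $c(v)\equiv v_1+v_2+v_3\pmod p$, so $\bar T$ is the plane $v_1+v_2+v_3=0$.

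If $p=3$, take $v\in T$ with $v\equiv(1,1,1)\pmod 3$. Then $c(v)\equiv3\pmod9$ and $3\mid q(v)$.

If $p=2$, two of the $u_i$ have the same parity, say $u_1$ and $u_2$. Every $v\in T$ with $v\equiv(1,1,0)\pmod2$ then has $q(v)$ even and $c(v)\equiv v_1+v_2\pmod4$. Choose such a $v$, and choose $v'\in T$ with $v'\equiv(0,1,1)\pmod 2$. After replacing $v$ by $v+2v'$ if necessary, we have $c(v)\equiv2\pmod4$.
\end{proof}

\subsection{Sums of three cubes}
\begin{lemma}\label{ryley}
Suppose that $a=0$ and $\cU(\Z_p)\neq\emptyset$. Then there is a point $P\in\cU(\Z_p)$ with $2\alpha(P)=0$ for all $\alpha\in B$.
\end{lemma}
\begin{proof}
Since $a_2^2=3a_1$, we have $3\mid a_2$. In the integral coordinates $y_i=u_i+a_2/3$ the equation of $\cU$ is $y_1^3+y_2^3+y_3^3=d$, where $d=m/27$ is a non-zero integer. We use Ryley's identity \cite{Ry25} (see also \cite[Introduction]{Man86}) in the form
\[
(b^3-1)^3+(1+3b-b^3)^3+(3b^2+3b)^3=9b\,(b^2+b+1)^3.
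\]
It shows that
\[
\varphi(t)=\frac{\big(b^3-1,\ 1+3b-b^3,\ 3b^2+3b\big)}{t\,(b^2+b+1)},\qquad\text{where } b=\frac{dt^3}{9},
\]
defines a morphism $\varphi:\PP^1_\Q\to X$, and $\varphi(0)=O$. By (F1), $\varphi^*\alpha=0$ for all $\alpha\in B$.

Suppose that $b_0=d/9$ lies in $\Z_p$. Then one of $b_0^2\pm b_0+1$ is a unit: both are units if $p\mid2b_0$, and otherwise their difference is a unit. So one of the points $\varphi(\pm1)$ is integral, and we take it as $P$.

It remains to treat $p=3$ when $9\nmid d$. As $\cU(\Z_3)\ne\emptyset$, we have $d\equiv\varepsilon$, $2\varepsilon$ or $3\varepsilon\pmod 9$ with $\varepsilon=\pm1$. Every element of $\pm1+9\Z_3$ is a cube, so there is an integral point $P=(y,y,z)$ with $y\neq0$. Namely, take $y^3=d/2$ and $z=0$ if $d\equiv2\varepsilon$, and take $y=\varepsilon$ and $z^3=d-2\varepsilon$ otherwise. On the line $(y+t,y-t,z)$ the equation becomes $6yt^2=0$. This line therefore cuts out $2P+O$, and \eqref{chord} gives $2\alpha(P)=0$.
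\end{proof}

\section{Main theorem}\label{proof}
\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Suppose that $\cU(\A_\Z)\neq\emptyset$. For each prime $p$ there is a point $P_p\in\cU(\Z_p)$ with $2\alpha(P_p)=0$ for all $\alpha\in B$. This follows from Proposition \ref{two} if $a\neq0$, and from Lemma \ref{ryley} if $a=0$. By Lemma \ref{tangent} and \eqref{chord} there is then a point $Q_p\in\cU(\Z_p)$ with
\[
\alpha(Q_p)=-2\alpha(P_p)=0\qquad\text{for all }\alpha\in B.
\]
Let $Q_\infty\in U(\R)$ be any real point of $\ell_1\setminus\{O\}$. By (F1) applied to $\ell_1$, we have $\alpha(Q_\infty)=\alpha(O)=0$ for all $\alpha\in B$. Since $\Br U=\Br\Q\oplus B$ by Proposition \ref{affine}, the point $(Q_p)_{p\le\infty}$ lies in $\cU(\A_\Z)^{\Br}$.
\end{proof}

\begin{example}[Tetrahedral numbers]
Let $f(u)=u(u+1)(u+2)$ and $n=6N$. Then $a=-9$ and $m=162N$, so Theorem \ref{main} applies when $|N|\geq5$. When $|N|\le4$ there is an integral point, because $f/6$ takes the values $0$, $\pm1$ and $\pm4$. We recover the result of \cite[\S9]{U24} that there is never an integral Brauer--Manin obstruction to writing $N$ as a sum of three tetrahedral numbers.
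\end{example}

\end{document}
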